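\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in, top=1in, bottom=1in]{geometry}
\usepackage{dsfont}
\usepackage[T1]{fontenc}

\newcommand{\one}{\ensuremath{\mathds{1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Gx}{\mathcal{G}^x_x}
\newcommand{\PCG}{\Gamma_c(\mathcal{G};\BB)}
\newcommand{\PCGx}{\Gamma_c(\mathcal{G}^x_x;\BB)}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[KMS states via the Radon--Nikodym theorem]{\boldmath{KMS states on Fell-bundle
$C^*$-algebras via the Radon--Nikodym theorem}}
\author{Claude}
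\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Afsar and Sims that describes the KMS states on
the $C^*$-algebra of a Fell bundle with singly generated fibres over an \'etale groupoid.
We obtain the measurable field of states on the isotropy algebras directly from the scalar
Radon--Nikodym theorem, so we need no disintegration of representations, no direct
integrals and no induced representations. A single identity then yields quasi-invariance
of the measure, the trace property and equivariance of the field. The generators of the
fibres need not vary continuously, so the proof applies to all twists.
\end{abstract}

\maketitle

\section{Introduction}

KMS states are the equilibrium states of quantum statistical mechanics \cite{BR}, and they
have become a standard invariant of $C^*$-dynamical systems. They can often be computed by
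realising the algebra as that of an \'etale groupoid, with the dynamics induced by a
real-valued cocycle. For principal groupoids, Renault \cite{Re} identified the KMS states
with the quasi-invariant probability measures that have a prescribed Radon--Nikodym
cocycle. Neshveyev \cite{N} showed that in general one also needs an equivariant
measurable field of traces on the $C^*$-algebras of the isotropy groups. Afsar and Sims
\cite[Theorem~3.4]{AS} extended this to Fell bundles with singly generated fibres, and
Holkar and Hossain \cite{HH} went on to study saturated Fell bundles.

The proofs in \cite{N, AS, HH} follow a common plan. To pass from a state to a field, one
disintegrates its GNS representation into a representation of the groupoid or bundle on a
measurable field of Hilbert spaces. For Fell bundles this uses the Disintegration Theorem
of Muhly and Williams \cite{MW}. To pass back, one induces representations from the
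isotropy groups. Recently Neshveyev \cite{N26} gave a much more accessible proof of the
disintegration theorem for Fell line bundles over \'etale groupoids, built on the theory
of direct integrals, and applied it to KMS states under weaker countability hypotheses.

Here we prove the theorem of Afsar and Sims, which is our Theorem~\ref{thm:KMS}, without
decomposing any representation. There are three steps. First, the states that are
localised at a unit $x$ are exactly the states of the isotropy algebra at $x$. Second, by
the Radon--Nikodym theorem, a state centralised by the functions on the unit space is an
integral of localised states. Third, the difference between the two sides of the KMS
condition is a single integral over the groupoid, and the conditions of the theorem say
exactly that its integrand vanishes. Beyond basic properties of Fell bundles, we use only
scalar measure theory and the GNS construction. We also do without the assumption in
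\cite{AS} that the generators of the fibres form a continuous section. We do not treat the
non-unital fibres of \cite{HH}, or the non-Hausdorff and non-second-countable groupoids of
\cite{N26}.

The first two steps have clear antecedents. Lemma~\ref{lem:point} is a Fell-bundle version
of a result of Christensen and Neshveyev \cite[Proposition~1.11]{CN2}, and the device of
compressing a section by functions supported near $x$ appears in their paper
\cite[Section~2]{CN1}. Lemma~\ref{lem:RN} is an instance of the classical representation
of operators into $L^\infty$ by fields of functionals, which goes back to Dunford and
Pettis \cite{DP}. For crossed products by discrete groups, related approaches to traces
and KMS states are due to Neshveyev \cite{N10}, Ursu \cite{U}, and Christensen and Thomsen
\cite{CT}. That equivariance is a kind of trace condition was pointed out in \cite{HH}.
Our contribution is to assemble these ideas into a short and complete proof.

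\medskip

Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use.
Section~\ref{sec:KMS} contains the whole proof. In Section~\ref{sec:twist} we specialise
to twisted groupoid $C^*$-algebras. Numbered references to \cite{AS} are to the arXiv
version of August 2017.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groupoids}
Throughout, $\GG$ is a second countable, locally compact, Hausdorff \'etale groupoid with
unit space $X$. The sets $\GG^y:=r^{-1}(y)$, $\GG_x:=s^{-1}(x)$ and
$\GG^y_x:=\GG^y\cap\GG_x$ are closed and discrete. A \emph{bisection} is an open set on
which $r$ and $s$ are injective. Countably many bisections cover $\GG$.

Our measures are Borel, and measurability refers to their completions. A probability
measure $\mu$ on $X$ determines Radon measures $\nu$ and $\nu^{-1}$ on $\GG$ by
\[
\int h\,d\nu=\int_X\sum_{\gamma\in\GG^x}h(\gamma)\,d\mu(x)
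\quad\text{and}\quad
\int h\,d\nu^{-1}=\int_X\sum_{\gamma\in\GG_x}h(\gamma)\,d\mu(x).
\]
On a bisection these are the pullbacks of $\mu$ by $r$ and by $s$. In particular,
$Z\subseteq\GG$ is $\nu^{-1}$-null if and only if $s(Z)$ is $\mu$-null. Given a continuous
$\Delta:\GG\to(0,\infty)$, we say that $\mu$ is \emph{quasi-invariant with Radon--Nikodym
cocycle $\Delta$} if $\nu=\Delta\,\nu^{-1}$.

\subsection{Fell bundles}
As in \cite{AS, MW}, a \emph{Fell bundle} $p:\BB\to\GG$ is an upper semicontinuous Banach
bundle with a continuous associative multiplication $B(\gamma)\times B(\eta)\to
B(\gamma\eta)$ and a continuous involution $B(\gamma)\to B(\gamma^{-1})$. These make
$B(x)$ a $C^*$-algebra for $x\in X$, and make each $B(\gamma)$ a
$B(r(\gamma))$--$B(s(\gamma))$ imprimitivity bimodule. The bundle is assumed separable,
meaning that $\Gamma_0(\GG;\BB)$ is separable in the supremum norm.

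We always assume that the fibres are \emph{singly generated}. That is, each $B(x)$ has an
identity $1_x\neq0$, and each $B(\gamma)$ contains an element $\one_\gamma$ with
\[
\one_\gamma\one_\gamma^*=1_{r(\gamma)}\quad\text{and}\quad
\one_\gamma^*\one_\gamma=1_{s(\gamma)}.
\]
We fix such elements, with no continuity or measurability requirement.

The compactly supported continuous sections form a normed $*$-algebra $\PCG$ under
\begin{gather*}
(f*g)(\xi)=\sum_{\gamma\zeta=\xi}f(\gamma)g(\zeta),\qquad f^*(\gamma)=f(\gamma^{-1})^*,\\
\|f\|_I=\sup_{x\in X}\max\Big(\sum_{\gamma\in\GG^x}\|f(\gamma)\|,
\sum_{\gamma\in\GG_x}\|f(\gamma)\|\Big).
\end{gather*}
We write $A:=C^*(\GG,\BB)$ for its completion in the universal norm for $I$-norm
decreasing representations. Restricting $\BB$ to $\Gx$ gives in the same way a unital
$C^*$-algebra $A_x:=C^*(\Gx,\BB)$. For $u\in\Gx$ we identify $a\in B(u)$ with the section
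$a\cdot\delta_u\in A_x$ that has value $a$ at $u$ and vanishes elsewhere. This respects
products and adjoints. The restriction map
\[
E_x:\PCG\to\PCGx,\qquad E_x(f)=\sum_{u\in\Gx}f(u)\cdot\delta_u,
\]
satisfies $\|E_x(f)\|_I=\sum_{u\in\Gx}\|f(u)\|\le\|f\|_I$. We need three standard facts.

\begin{itemize}
\item[(B1)] If $f$ is supported in a bisection, then $\|f\|_I=\|f\|_\infty$. By a
partition of unity, every $f\in\PCG$ is a finite sum of sections $h_if$, where each
$h_i\in C_c(\GG)$ is nonnegative and supported in a member of a given cover by bisections.
Taking a countable cover shows that $\PCG$ is separable in the $I$-norm. So $A$ is
separable.

\item[(B2)] Every element of $\BB$ is a value of a continuous section
\cite[Appendix~A]{MW}. Since $\GG_x$ is discrete, multiplying by bump functions shows that
every finitely supported section over $\GG_x$ extends to an element of $\PCG$. In
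particular, $E_x$ is surjective.

\item[(B3)] Fix an approximate identity $(e_n)$ for the $C^*$-algebra $\Gamma_0(X;\BB)$
consisting of compactly supported positive contractions. If $f$ is supported in a
bisection, then $\|f-e_n*f\|_I^2=\|(1-e_n)(f*f^*)(1-e_n)\|_\infty\to0$. So $(e_n)$ is an
approximate identity for $(\PCG,\|\cdot\|_I)$ and for $A$. Hence the action of $C_0(X)$ on
$\Gamma_0(X;\BB)$ gives a nondegenerate homomorphism $C_0(X)\to M(A)$, with
\[
(qf)(\gamma)=q(r(\gamma))f(\gamma)\quad\text{and}\quad
(fq)(\gamma)=f(\gamma)q(s(\gamma)).
\]
\end{itemize}

\subsection{States}
The GNS construction shows that the bounded positive functionals on a Banach $*$-algebra
with a contractive approximate identity correspond bijectively, with preservation of norm,
to the positive functionals on its enveloping $C^*$-algebra \cite[Proposition~2.7.5]{Di}.
Applying this to the $I$-norm completion of $\PCG$ gives the following.
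\begin{itemize}
\item[(S)] Restriction identifies the states of $A$ with the linear functionals $\varphi$
on $\PCG$ that have norm one with respect to $\|\cdot\|_I$ and satisfy
$\varphi(f^**f)\ge0$ for all $f$. The same holds for $A_x$ and $\PCGx$.
\end{itemize}
Recall also that $\varphi(e_n)\to\|\varphi\|$ for every positive functional $\varphi$ on
$A$. We say that a multiplier $m$ \emph{centralises} $\varphi$ if
$\varphi(ma)=\varphi(am)$ for all $a\in A$.

\subsection{KMS states}
A continuous $1$-cocycle $D:\GG\to\R$ induces a dynamics $\tau$ on $A$ with
$\tau_t(f)(\gamma)=e^{itD(\gamma)}f(\gamma)$. The dense $\tau$-invariant $*$-subalgebra
$\PCG$ consists of analytic elements. So for $\beta\in\R$, a state $\varphi$ is a
\emph{KMS$_\beta$ state} if and only if
\[
\varphi(f*g)=\varphi\big(g*\tau_{i\beta}(f)\big)\quad\text{for all }f,g\in\PCG;
\]
see \cite[Section~5.3.1]{BR}. Here $\tau_{i\beta}(f)=e^{-\beta D}f$. As in \cite{AS}, the
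KMS$_0$ states are the tracial states.

\section{KMS states on the $C^*$-algebras of Fell bundles}\label{sec:KMS}

Let $\mu$ be a probability measure on $X$. A family $\Psi=\{\psi_x\}_{x\in X}$, in which
$\psi_x$ is a state of $A_x$, is a \emph{$\mu$-measurable field of states} if
$x\mapsto\psi_x(E_x(f))$ is $\mu$-measurable for each $f\in\PCG$. We write $[\Psi]_\mu$
for the class of $\Psi$ modulo equality $\mu$-almost everywhere. Our first theorem
contains \cite[Theorem~3.1]{AS}, and is modelled on \cite[Theorem~1.1]{N}.

\begin{thm}\label{thm:states}
Let $p:\BB\to\GG$ be a Fell bundle with singly generated fibres. For each probability
measure $\mu$ on $X$ and each $\mu$-measurable field of states $\Psi$, there is a state
$\Theta(\mu,\Psi)$ of $A$ such that
\begin{equation}\label{eq:Theta}
\Theta(\mu,\Psi)(f)=\int_X\sum_{u\in\Gx}\psi_x\big(f(u)\cdot\delta_u\big)\,d\mu(x)
\quad\text{for }f\in\PCG.
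\end{equation}
The map $(\mu,[\Psi]_\mu)\mapsto\Theta(\mu,\Psi)$ is a bijection onto the set of states
centralised by $C_0(X)$. If almost every $\psi_x$ is tracial, then $\Gamma_0(X;\BB)$
centralises $\Theta(\mu,\Psi)$.
\end{thm}

We first deal with point masses. Call a functional $\varphi$ on $A$ or on $\PCG$
\emph{localised at $x$} if $\varphi(qa)=\varphi(aq)=q(x)\varphi(a)$ for all $q\in C_0(X)$
and all $a$.

\begin{lemma}\label{lem:point}
Fix $x\in X$. For each state $\psi$ of $A_x$, the functional $\psi\circ E_x$ extends to a
state $\widehat\psi$ of $A$. The map $\psi\mapsto\widehat\psi$ is a bijection onto the
states localised at $x$.
\end{lemma}

\begin{proof}
In this proof, norms of functionals are taken with respect to $I$-norms. We claim that a
bounded functional $\varphi$ on $\PCG$ that is localised at $x$ satisfies
\begin{equation}\label{eq:estimate}
|\varphi(f)|\le\|\varphi\|\,\|E_x(f)\|_I\quad\text{for all }f\in\PCG.
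\end{equation}
A decomposition as in (B1) has $\sum_i\|E_x(h_if)\|_I=\|E_x(f)\|_I$, so we may assume that
$f$ is supported in a bisection. Fix $c>\|E_x(f)\|_I$. The set
$K:=\{\gamma:\|f(\gamma)\|\ge c\}$ is compact by upper semicontinuity, and it misses
$\Gx$. So $(x,x)$ lies outside the compact set $(r,s)(K)\subseteq X\times X$, and there is
$q\in C_c(X)$ with $0\le q\le 1$, $q(x)=1$ and $q(r(\gamma))q(s(\gamma))=0$ for all
$\gamma\in K$. Then $\|qfq\|_I=\|qfq\|_\infty\le c$, and so
$|\varphi(f)|=|\varphi(qfq)|\le c\|\varphi\|$. This proves \eqref{eq:estimate}.

The map $E_x$ is a contractive surjection with $E_x(qf)=E_x(fq)=q(x)E_x(f)$. So
\eqref{eq:estimate} shows that $\psi\mapsto\psi\circ E_x$ is an isometric bijection from
the bounded functionals on $\PCGx$ to the bounded functionals on $\PCG$ localised at $x$.
By (S), it remains to show that $\psi$ is positive if and only if $\psi\circ E_x$ is.

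Write $\GG_x=\bigsqcup_{\eta\in R}\eta\Gx$. For $f\in\PCG$ and $\eta\in R$, define
$f_\eta\in\PCGx$ by $f_\eta(v)=\one_\eta^*f(\eta v)$. Only finitely many $f_\eta$ are
nonzero, and for $u\in\Gx$,
\[
(f^**f)(u)=\sum_{\gamma\in\GG_x}f(\gamma)^*f(\gamma u)
=\sum_{\eta\in R}\sum_{v\in\Gx}f(\eta v)^*\one_\eta\one_\eta^*f(\eta vu)
=\sum_{\eta\in R}(f_\eta^**f_\eta)(u).
\]
So if $\psi$ is positive, then so is $\psi\circ E_x$. Conversely, given $b\in\PCGx$, use
(B2) to find $f$ that agrees with $b$ on $\Gx$ and vanishes on the rest of $\GG_x$. The
first equality above gives $E_x(f^**f)=b^**b$. So if $\psi\circ E_x$ is positive, then so
is $\psi$.
\end{proof}

\begin{lemma}\label{lem:RN}
Let $\varphi$ be a state of $A$ centralised by $C_0(X)$. There are a probability measure
$\mu$ on $X$ and states $\varphi_x$ of $A$, with $\varphi_x$ localised at $x$, such that
for each $a\in A$ the function $x\mapsto\varphi_x(a)$ is $\mu$-measurable and has integral
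$\varphi(a)$.
\end{lemma}

\begin{proof}
Extend $\varphi$ canonically to $M(A)$. By nondegeneracy, it restricts to a state of
$C_0(X)$, given by a probability measure $\mu$. Each $q\in C_0(X)$ factors in $C_0(X)$ as
$q_1q_2$ with $|q_1|^2=|q_2|^2=|q|$. So the Cauchy--Schwarz inequality gives
\[
|\varphi(qa)|=|\varphi(q_2aq_1)|\le\|a\|\int_X|q|\,d\mu\quad\text{for }a\in A.
\]
Since $L^1(\mu)^*=L^\infty(\mu)$, there is a unique $T(a)\in L^\infty(\mu)$ such that
\[
\varphi(qa)=\int_X q\,T(a)\,d\mu\quad\text{for all }q\in C_0(X).
\]
The map $T$ is linear, and
\begin{equation}\label{eq:T}
\|T(a)\|_\infty\le\|a\|,\qquad T(a^*a)\ge0,\qquad T(qa)=T(aq)=q\,T(a).
\end{equation}
The second relation holds because $\varphi(qa^*a)=\varphi(q^{1/2}a^*aq^{1/2})\ge0$ for
$q\ge0$, and the third follows from uniqueness. Letting $q$ run through an approximate
identity gives $\varphi(a)=\int T(a)\,d\mu$.

Take a countable dense set $Q\subseteq C_0(X)$, and a countable dense $*$-subalgebra
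$A'\subseteq A$ over $\Q[i]$ that is invariant under left and right multiplication by $Q$.
For $a\in A'$, choose a Borel representative $x\mapsto\varphi_x(a)$ of $T(a)$. Outside a
single null set, $\varphi_x$ is $\Q[i]$-linear on $A'$, and the relations \eqref{eq:T}
hold at $x$ for all $a\in A'$ and $q\in Q$. For such $x$, the map $\varphi_x$ extends by
continuity to a positive functional on $A$ of norm at most one that is localised at $x$.
By continuity again, $x\mapsto\varphi_x(a)$ represents $T(a)$ for every $a\in A$.
Dominated convergence gives $\int\|\varphi_x\|\,d\mu=\lim_n\varphi(e_n)=1$, so almost
every $\varphi_x$ is a state. At the remaining points, let $\varphi_x$ be any state
localised at $x$; these exist by Lemma~\ref{lem:point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
Given $(\mu,\Psi)$, the function $x\mapsto\widehat\psi_x(a)$ is measurable for $a\in\PCG$,
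and hence for all $a\in A$. Its integral $\varphi(a)$ defines a positive functional of
norm $\lim_n\varphi(e_n)=1$ that satisfies \eqref{eq:Theta} and depends only on
$(\mu,[\Psi]_\mu)$. Moreover,
\[
\varphi(qa)=\varphi(aq)=\int_X q(x)\widehat\psi_x(a)\,d\mu(x)
\quad\text{for }q\in C_0(X)\text{ and }a\in A.
\]
So $C_0(X)$ centralises $\varphi$. Taking $a=e_n$ and letting $n\to\infty$ shows that
$\varphi$ determines $\mu$. It then determines each function $x\mapsto\widehat\psi_x(a)$
almost everywhere. Since $A$ is separable, it determines $\widehat\psi_x$, and hence
$\psi_x$, for almost every $x$. This proves injectivity, and Lemmas \ref{lem:point}
and~\ref{lem:RN} give surjectivity. The last assertion holds because
$E_x(e*f)=e(x)E_x(f)$ and $E_x(f*e)=E_x(f)e(x)$ for $e\in\Gamma_c(X;\BB)$.
\end{proof}

We now come to \cite[Theorem~3.4]{AS}, without its continuity hypothesis on
$\gamma\mapsto\one_\gamma$.

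\begin{thm}\label{thm:KMS}
Let $p:\BB\to\GG$ be a Fell bundle with singly generated fibres over a second countable,
locally compact, Hausdorff \'etale groupoid. Let $\tau$ be the dynamics on $C^*(\GG,\BB)$
induced by a continuous $1$-cocycle $D:\GG\to\R$, and let $\beta\in\R$. Then $\Theta$
gives a bijection onto the KMS$_\beta$ states of $(C^*(\GG,\BB),\tau)$ from the set of
pairs $(\mu,[\Psi]_\mu)$ such that
\begin{itemize}
\item[(I)] $\mu$ is quasi-invariant with Radon--Nikodym cocycle $e^{-\beta D}$; and
\item[(II)] for $\mu$-almost every $x$, the state $\psi_x$ is tracial and
\begin{equation}\label{eq:equivariant}
\psi_x(a\cdot\delta_u)
=\psi_{r(\eta)}\big((\one_\eta a\one_\eta^*)\cdot\delta_{\eta u\eta^{-1}}\big)
\quad\text{for all }u\in\Gx,\ a\in B(u),\ \eta\in\GG_x.
\end{equation}
\end{itemize}
\end{thm}

\begin{remark}
The fields in \cite[Theorem~3.4]{AS} are described as fields of tracial states. If every
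$A_x$ has a tracial state, then each class in the theorem has a representative that is
tracial everywhere. In general, traciality must be read almost everywhere, as in (II). For
example, if $\GG=X$ has two points, with fibres $\C$ and the Cuntz algebra
$\mathcal{O}_2$, then $A$ has a tracial state but no field is tracial at both points.
\end{remark}

Before the proof, we introduce one piece of terminology. For $\gamma\in\GG$, a
\emph{$\gamma$-pair} is a pair $(a,b)$ with $a\in B(\gamma)$ and $b\in B(\zeta)$ for some
$\zeta\in\GG^{s(\gamma)}_{r(\gamma)}$. For such a pair, $ab\in A_{r(\gamma)}$ and $ba\in
A_{s(\gamma)}$.

\begin{proof}[Proof of Theorem~\ref{thm:KMS}]
Let $\varphi$ be a KMS$_\beta$ state. For $q\in C_0(X)$, the elements $qe_n$ are fixed by
$\tau$ and so centralise $\varphi$. Letting $n\to\infty$ shows that $q$ centralises
$\varphi$. By Theorem~\ref{thm:states}, it therefore suffices to fix an arbitrary $\mu$
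and $\mu$-measurable field $\Psi$, and to show that $\varphi:=\Theta(\mu,\Psi)$ is
KMS$_\beta$ if and only if (I) and (II) hold.

For $f,g\in\PCG$, formula \eqref{eq:Theta} and the definition of convolution give
\begin{align*}
\varphi(f*g)&=\int_\GG\sum_\zeta
\psi_{r(\gamma)}\big(f(\gamma)g(\zeta)\big)\,d\nu(\gamma),\\
\varphi\big(g*\tau_{i\beta}(f)\big)&=\int_\GG\sum_\zeta
\psi_{s(\gamma)}\big(g(\zeta)f(\gamma)\big)\,e^{-\beta D(\gamma)}\,d\nu^{-1}(\gamma),
\end{align*}
where $\zeta$ ranges over $\GG^{s(\gamma)}_{r(\gamma)}$. Indeed, by linearity we may
assume that $f$ is supported in a bisection $U$. The two sums then vanish off $U$, and on
$U$ they equal $\widehat\psi_{r(\gamma)}(f*g)$ and $\widehat\psi_{s(\gamma)}(g*f)$. This
gives both the measurability of the integrands and the formulas.

Put $\lambda:=\nu+e^{-\beta D}\nu^{-1}$, and choose a Borel function $w:\GG\to[0,1]$ with
$\nu=w\lambda$. Then $e^{-\beta D}\nu^{-1}=(1-w)\lambda$. Subtracting, we obtain
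\[
\varphi(f*g)-\varphi\big(g*\tau_{i\beta}(f)\big)=\int_\GG F_{f,g}\,d\lambda,
\]
where
\[
F_{f,g}(\gamma):=\sum_\zeta\Big(w(\gamma)\,\psi_{r(\gamma)}\big(f(\gamma)g(\zeta)\big)
-(1-w(\gamma))\,\psi_{s(\gamma)}\big(g(\zeta)f(\gamma)\big)\Big).
\]
We have $F_{hf,g}=hF_{f,g}$ for $h\in C_c(\GG)$. So $\varphi$ is KMS$_\beta$ if and only
if each $F_{f,g}$ vanishes $\lambda$-almost everywhere. Since $F_{f,g}(\gamma)$ is
bilinear in $(f,g)$ and bounded by $\|f\|_I\|g\|_I$, separability lets us use one null set
for all $f$ and $g$. By (B2) we can prescribe $f(\gamma)$, and prescribe $g$ at one
$\zeta$ while making it vanish at the others. Hence $\varphi$ is KMS$_\beta$ if and only
if, for $\lambda$-almost every $\gamma$,
\begin{equation}\label{eq:master}
w(\gamma)\,\psi_{r(\gamma)}(ab)=(1-w(\gamma))\,\psi_{s(\gamma)}(ba)
\quad\text{for all $\gamma$-pairs }(a,b).
\end{equation}

For the pair $(\one_\gamma,\one_\gamma^*)$, equation \eqref{eq:master} says that
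$w(\gamma)=\frac12$. Condition (I) says precisely that $w=\frac12$ almost everywhere with
respect to $\lambda$, and it implies that $\lambda$ and $\nu^{-1}$ have the same null
sets. So $\varphi$ is KMS$_\beta$ if and only if (I) holds and, for $\mu$-almost every
$x$,
\begin{equation}\label{eq:trace}
\psi_{r(\gamma)}(ab)=\psi_x(ba)
\quad\text{for all $\gamma\in\GG_x$ and all $\gamma$-pairs }(a,b).
\end{equation}

Finally, fix $x$. If \eqref{eq:trace} holds, then taking $\gamma\in\Gx$ shows that
$\psi_x$ is tracial, and taking the $\eta$-pair $(\one_\eta,a\one_\eta^*)$ gives
\eqref{eq:equivariant}. Conversely, suppose that $\psi_x$ is tracial and satisfies
\eqref{eq:equivariant}. For $\gamma\in\GG_x$ and a $\gamma$-pair $(a,b)$, both
$\one_\gamma^*a$ and $b\one_\gamma$ lie in fibres over $\Gx$, and so
\[
\psi_{r(\gamma)}(ab)=\psi_x\big((\one_\gamma^*a)(b\one_\gamma)\big)
=\psi_x\big((b\one_\gamma)(\one_\gamma^*a)\big)=\psi_x(ba).
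\]
Thus \eqref{eq:trace} holds for almost every $x$ if and only if (II) holds.
\end{proof}

The proof applies to any representative $\Psi$ and any choice of the $\one_\gamma$. So, in
the presence of (I), condition (II) depends on neither. Taking $\beta=0$, we recover the
description of the trace space in \cite[Corollary~3.7]{AS}.

\begin{cor}
The map $\Theta$ gives a bijection onto the tracial states of $C^*(\GG,\BB)$ from the set
of pairs $(\mu,[\Psi]_\mu)$ that satisfy $\nu=\nu^{-1}$ and condition \textup{(II)}.
\end{cor}

\section{KMS states on twisted groupoid $C^*$-algebras}\label{sec:twist}

A twist over $\GG$ can be regarded as a Fell bundle with one-dimensional fibres. Any unit
vector in $B(\gamma)$ will serve as $\one_\gamma$. A continuous choice exists only when
the line bundle is topologically trivial, but Theorem~\ref{thm:KMS} does not require one.
For twists coming from continuous $2$-cocycles, the following is
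\cite[Corollary~4.2]{AS}; see \cite{N26} for a treatment of line bundles over more general
groupoids.

\begin{cor}
In the setting of Theorem~\ref{thm:KMS}, suppose that the fibres of $\BB$ are
one-dimensional. Then $\Theta$ gives a bijection onto the KMS$_\beta$ states from the set
of pairs $(\mu,[\Psi]_\mu)$ such that \textup{(I)} holds and \eqref{eq:equivariant} holds
for $\mu$-almost every $x$.
\end{cor}

\begin{proof}
Taking $\eta\in\Gx$ in \eqref{eq:equivariant} shows that the unitaries
$\one_\eta\cdot\delta_\eta$ centralise $\psi_x$. They span a dense subspace of $A_x$, so
$\psi_x$ is tracial. Now apply Theorem~\ref{thm:KMS}.
\end{proof}

\end{document}
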